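\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{{\bf D}}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\DN}{(\D+{\rm NPCA})}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\rs}{{\downarrow_r}}
\newcommand{\Inv}{\mathit{Inv}}

\begin{document}

\title{Pushdown Timed Automata:\\ Binary Reachability from the Region Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Dang showed that the binary reachability of a pushdown timed automaton with dense clocks is definable by linear constraints on the fractional parts of the clocks, together with pushdown automata with reversal-bounded counters. Without the stack, this is the theorem of Comon and Jurski. We give a short proof of Dang's theorem. The clock values to be reached are stored, up to integer shifts, in the initial values of fresh clocks, and the shifts are recovered by counting self-loops. Arriving at the intended values then becomes an ordinary clock constraint, so the classical region graph suffices.
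\end{abstract}

\section{Introduction}

A timed automaton \cite{AD94} is a finite automaton with dense clocks that can be tested and reset. Its region graph tells us which states, and which regions of clock values, can be reached. It does not tell us how the exact clock values at the two ends of a run are related. That information is the \emph{binary reachability}: the set of pairs of configurations joined by a run. Comon and Jurski \cite{CJ99} proved that this relation is definable in the additive theory of reals and integers.

Adding a stack gives a \emph{pushdown timed automaton} (PTA). Region reachability for such systems was treated in \cite{BER95}, and binary reachability with integer clocks in \cite{DIBKS00}. Dang \cite{D03} settled the dense case. He showed that the binary reachability of a PTA, stack words included, is $\DN$-definable (see Section~\ref{prel}), so that linear properties of clock values and stack symbol counts can be verified automatically. His proof follows the joint ordering of the initial and current fractional parts along a run, resynchronizes the integral parts, and then invokes \cite{DIBKS00}.

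We prove the same theorem with a device that we call \emph{target clocks}. Suppose that a run lasts $T$ time units and should end with $x_i=v_i'$. A fresh clock $z_i$ started at $v_i'-T$ would agree with $x_i$ at the end. This starting value may be negative, so we start $z_i$ higher by an integer $n_i$, and take the excess away by $n_i$ executions of the loop
\[
\text{if } z_i=1 \text{ then } z_i:=0 .
\]
One more clock $z_0$, aimed at the value $0$, fixes $T$. The run hits its target exactly when it ends in the clock constraint $z_0=0\wedge\bigwedge_i z_i=x_i$. Whether it can do so, with given loop counts, depends only on the region in which it starts.

There are several other proofs for timed automata \cite{Dima02,KP05,QSW17,FQSW20}. Clemente and Lasota \cite{CL21} handle the richer model of timed stacks, by quantifier elimination and a chain of reductions. The simplest proof known to us, and the closest to ours, is that of Fr\"anzle, Quaas, Shirmohammadi and Worrell \cite{FQSW20}, for automata without a stack, invariants or diagonal constraints. They use fresh clocks to memorize the \emph{source} valuation until the end of the run. It then remains to compute the exact set of reachable valuations. For this they build an infinite automaton whose states carry integral parts, a zone of fractional parts and a prophecy of future resets. They prove it correct by a backward and a forward induction, pass to a finite quotient, and take a Parikh image.

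Target clocks are their memorization trick with time reversed, and the reversal is what shortens the proof. A path in the region graph can be followed from \emph{every} valuation of its first region, although one cannot prescribe where in its last region the run will end. Once the target is stored at the start, there is nothing left to prescribe. So the whole second stage of \cite{FQSW20}, with its zones, prophecies and backward induction, is replaced by the region graph. The stack, the invariants and the diagonal constraints need no separate treatment.

The remaining ingredients are known. Regions are due to Alur and Dill \cite{AD94}, and were combined with a stack in \cite{BER95}. Measuring a duration with a clock that is reset at $1$ is a familiar device (see \cite{BDR08}). Recovering integral parts from a Parikh image is the method of \cite{QSW17,FQSW20}. The final separation of integral from fractional parts is as in \cite{D03}. We prove everything that we use about clocks.

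Section~\ref{prel} fixes the formalism. Sections~\ref{regions} and~\ref{pta} review regions and the region graph of a PTA. Section~\ref{target} contains the new step. Section~\ref{verif} derives the main theorem, and Section~\ref{concl} discusses its scope.

\section{Preliminaries}\label{prel}

Let $\D$ be either the rationals or the reals, let $\D^+$ be its non-negative part, and let $\N=\{0,1,\dots\}$. We write $\fl v$ and $\{v\}$ for integral and fractional parts, componentwise on vectors. The symbol $\bowtie$ ranges over $<,\le,=,\ge,>$. A \emph{dense linear relation} is a Boolean combination of linear comparisons, with integer coefficients and constants, on variables over $\D$. The \emph{additive theory of $\D$ and $\Z$} is the first-order theory of $(\D,+,<,0,1)$ with a predicate for $\Z$.

An \emph{NPCA} is a nondeterministic one-way pushdown automaton with finitely many counters, which can be incremented, decremented and tested for zero. Each counter may switch between increasing and decreasing only a bounded number of times. An \emph{NPCA predicate} is a set of tuples of integers and words accepted by an NPCA. A tuple is presented as one string with separators, integers first and in unary. Following \cite{D03}, a predicate on dense variables $\vec v$, integer variables $\vec y$ and word variables $\vec w$ is \emph{$\DN$-definable} if it is a finite disjunction of conditions
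\[
P(\{\vec v\})\ \wedge\ H(\fl{\vec v},\vec y,\vec w),
\]
where $P$ is a dense linear relation and $H$ is an NPCA predicate. (Disjuncts $P\vee H$ are also allowed in \cite{D03}; we shall not need them.)

The direction in which stack words appear on the input is not discussed in \cite{D03}. We write the initial stack from bottom to top and the final stack from top to bottom. Opposite directions are necessary, for a reason unrelated to clocks; see Remark~\ref{copy}.

The proof of the main theorem quotes two classical facts.
\begin{description}
\item[(QE)] Every first-order formula over $(\D,+,<,0,1)$ can be effectively converted into an equivalent dense linear relation. In particular, sentences are decidable \cite{FR75}.
\item[(Parikh)] The set of letter-count vectors of a regular language is effectively definable in Presburger arithmetic \cite{P66}.
\end{description}

\section{Clock Regions and Their Changes}\label{regions}

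A \emph{valuation} of clocks $x_1,\dots,x_m$ is a vector $\vec v\in(\D^+)^m$. We always put $v_0=0$. The valuation $\vec v+t$ adds $t$ to $v_1,\dots,v_m$, and $\vec v\rs$ sets the clocks in the set $r$ to $0$. A \emph{clock constraint} is a Boolean combination of comparisons $x_i\bowtie d$ and $x_i-x_j\bowtie d$ with $d\in\N$.

Fix $C\in\N$. Write $\vec u\sim\vec v$ if
\[
u_i-u_j-d \quad\text{and}\quad v_i-v_j-d
\]
have the same sign (negative, zero or positive) for all $0\le i,j\le m$ and all integers $d$ with $|d|\le C$. The classes of $\sim$ are the \emph{regions}. There are finitely many, and each is defined by a conjunction of linear comparisons. A clock constraint with constants at most $C$ has a single truth value on each region.

The following lemma is the usual stability of regions. We prove it by reparametrizing time, in the spirit of \cite{BL12}.

\begin{lemma}\label{stable}
Let $\vec u\sim\vec v$.
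\begin{enumerate}
\item[(1)] $\vec u\rs\sim\vec v\rs$ for every set $r$ of clocks.
\item[(2)] There is an increasing bijection $f$ of $\D$ such that $f(0)=0$ and $\vec u+t\sim\vec v+f(t)$ for all $t\in\D^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A comparison after the reset is a comparison before it, with each index in $r$ replaced by $0$.

(2) For $0\le i\le m$ and integers $0\le d\le C$, put $f(d-u_i)=d-v_i$. We have
\[
(d-u_i)-(e-u_j)=u_j-u_i-(e-d),
\]
and for $0\le d,e\le C$ this has the same sign as the corresponding expression in $\vec v$. So $f$ is well defined and strictly increasing on a finite set, and $f(0)=0$. Extend it piecewise linearly to an increasing bijection of $\D$.

Differences between two of the clocks do not change with time. For a single clock $x_i$ and $0\le d\le C$, the number $u_i+t-d=t-(d-u_i)$ has the same sign as $f(t)-f(d-u_i)=v_i+f(t)-d$. For $d<0$ both numbers are positive. \qed
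\end{proof}

\section{Pushdown Timed Automata and Their Region Graphs}\label{pta}

A \emph{PTA} $\A$ has a finite set of states, coded as integers, clocks $x_1,\dots,x_k$, a stack alphabet $\Gamma$, and a clock constraint $\Inv(s)$ for each state $s$. It has finitely many \emph{edges} $(s,c,r,\alpha,\gamma,s')$, where $c$ is a clock constraint, $r$ is a set of clocks, and $\alpha,\gamma\in\Gamma^*$. The model of \cite{D03} is the case where $|\alpha|=1$ and each ordered pair of states carries at most one edge. A \emph{timed automaton} is a PTA with $\Gamma=\emptyset$.

A \emph{configuration} $(s,\vec v,w)$ consists of a state, a valuation and a stack word. There are two kinds of steps.
\begin{itemize}
\item A \emph{progress} by $\delta>0$ leads from $(s,\vec v,w)$ to $(s,\vec v+\delta,w)$, provided that $\vec v+t$ satisfies $\Inv(s)$ for all $t\in[0,\delta]$.
\item An edge $(s,c,r,\alpha,\gamma,s')$ leads from $(s,\vec v,\alpha w)$ to $(s',\vec v\rs,\gamma w)$, provided that $\vec v$ satisfies $c\wedge\Inv(s)$ and $\vec v\rs$ satisfies $\Inv(s')$.
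\end{itemize}
The \emph{label} of a step is the word ``progress'' or the edge used. A \emph{run} is a finite sequence of consecutive steps, and its \emph{duration} is the sum of its progress amounts. The \emph{binary reachability} $\to^*_\A$ relates the two ends of each run.\footnote{We allow the empty run. To exclude it, require in Lemma~\ref{key}(ii), and in the predicate $L_\rho$ of Section~\ref{verif}, that some step is not a tick. Nothing else changes.}

Let $C$ be at least every constant of $\A$. The \emph{region graph} of $\A$ is a pushdown system without clocks, whose states are the pairs $(s,\rho)$ of a state and a region. It has a rule from $(s,\rho)$ to $(s',\rho')$ with a given label whenever some valuations in $\rho$ and $\rho'$ meet the clock conditions for a step from $s$ to $s'$ with that label. The rule performs the stack operation of that step, if there is one. The regions and the rules can be computed by (QE).

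\begin{lemma}\label{graph}
Let $\vec v$ be any valuation in a region $\rho$. The region graph has a run from $(s,\rho,w)$ to $(s',\rho',w')$ with a given sequence of labels iff $\A$ has a run with these labels from $(s,\vec v,w)$ to $(s',\vec v',w')$ for some $\vec v'\in\rho'$.
\end{lemma}

\begin{proof}
($\Leftarrow$) Replace each valuation by its region.

($\Rightarrow$) By induction it suffices to treat one step. Its rule is witnessed by a step of $\A$ from some $\vec u\sim\vec v$ into $\rho'$. If that step uses an edge, then by Lemma~\ref{stable}(1) the same edge can be used from $\vec v$, and it leads into $\rho'$. If it is a progress by $\delta$, take $f$ from Lemma~\ref{stable}(2). Since $f$ maps $[0,\delta]$ onto $[0,f(\delta)]$, the progress by $f(\delta)>0$ from $\vec v$ visits the same regions. So it respects the invariant and ends in $\rho'$. \qed
\end{proof}

\section{Target Clocks}\label{target}

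Let $\A$ be a PTA with clocks $x_1,\dots,x_k$. Form a PTA $\B$ by adding clocks $z_0,\dots,z_k$ and, for every state $s$ and every $0\le i\le k$, the loop
\[
(s,\ z_i=1,\ \{z_i\},\ \varepsilon,\ \varepsilon,\ s).
\]
We call such a loop an \emph{$i$-tick}. The invariants are unchanged; in particular, ticks are optional and $z_i$ may grow beyond $1$. A valuation of $\B$ is written $(\vec v,\vec a)$, where $a_i$ is the value of $z_i$. It is \emph{matched} if it satisfies the clock constraint
\[
z_0=0\ \wedge\ z_1-x_1=0\ \wedge\ \cdots\ \wedge\ z_k-x_k=0 .
\]
The matched valuations form a union of regions of $\B$, which we also call matched.

\begin{example}
Let $k=1$. Consider a run that waits $1.3$, resets $x_1$, and waits $1.2$, so that it ends with $x_1=1.2$. Start $z_0$ at $0.5$ and tick it at times $0.5$, $1.5$ and $2.5$. Start $z_1$ at $0.7$ and tick it at times $0.3$ and $1.3$. The run now ends matched. The final value of $x_1$ can be read off the starting values and the tick counts: $1.2=(0.7-2)-(0.5-3)$.
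\end{example}

\begin{lemma}\label{key}
$(s,\vec v,w)\to^*_\A(s',\vec v',w')$ iff there are $\vec n\in\N^{k+1}$ and $\vec a\in(\D^+)^{k+1}$, with $a_0<1$, such that
\begin{enumerate}
\item[(i)] $v_i'=(a_i-n_i)-(a_0-n_0)$ for $1\le i\le k$, and
\item[(ii)] $\B$ has a run from $(s,(\vec v,\vec a),w)$ that takes exactly $n_i$ $i$-ticks for each $i$, and ends with state $s'$, stack word $w'$ and a matched valuation.
\end{enumerate}
\end{lemma}

\begin{proof}
An $i$-tick lowers $z_i$ by exactly $1$, and no other edge affects $z_i$. Hence a run of $\B$ of duration $T$, which starts with $z_i=a_i$ and takes $n_i$ $i$-ticks, ends with
\begin{equation}\label{balance}
z_i=a_i-n_i+T .
\end{equation}

($\Leftarrow$) The run in (ii) ends with $z_0=0$, so $T=-(a_0-n_0)$ by (\ref{balance}). By (\ref{balance}) and (i), it therefore ends with $x_i=z_i=v_i'$ for $1\le i\le k$. Deleting the ticks and the new clocks leaves the required run of $\A$.

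($\Rightarrow$) Let $T$ be the duration of the given run, and recall that $v_0'=0$. For $0\le i\le k$, let $n_i\in\N$ be least such that
\[
a_i:=v_i'-T+n_i\ \ge\ 0 .
\]
Then (i) holds and $a_0<1$. If $n_i>0$, then $a_i<1$ and $n_i-a_i=T-v_i'\le T$, so the times
\[
1-a_i,\quad 2-a_i,\quad\dots,\quad n_i-a_i
\]
lie in $(0,T]$. Each of them falls inside a progress step or at its end. Start $z_i$ at $a_i$ and insert an $i$-tick at each of these times, splitting the progress step if necessary. The tick is enabled, because $z_i=1$ at that time and the invariant holds throughout a progress step. Ticks do not affect the state, the stack or any other clock. We thus obtain a run of $\B$, and by (\ref{balance}) it ends with $z_i=v_i'$ for $0\le i\le k$. Its final valuation is matched. \qed
\end{proof}

\section{The Characterization and Safety Verification}\label{verif}

We can now prove Theorem~1 of \cite{D03}.

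\begin{theorem}\label{main}
The binary reachability of a PTA $\A$ is $\DN$-definable. If $\A$ is a timed automaton, then it is definable in the additive theory of $\D$ and $\Z$. Both definitions can be computed from $\A$.
\end{theorem}

\begin{proof}
Let $G$ be the region graph of $\B$. For a region $\rho$, let $L_\rho(s,s',\vec n,w,w')$ say that $G$ has a run from $(s,\rho,w)$ to $(s',\rho',w')$, for some matched $\rho'$, with exactly $n_i$ $i$-ticks for each $i$. By Lemma~\ref{graph}, condition (ii) of Lemma~\ref{key} is equivalent to $L_\rho$ for the region $\rho$ of $(\vec v,\vec a)$. Condition (i) determines $\vec a$ from $\vec v'$, $\vec n$ and $\theta=a_0$. Therefore $(s,\vec v,w)\to_\A^*(s',\vec v',w')$ iff
\begin{equation}\label{formula}
\bigvee_\rho\ \exists\theta\in[0,1)\ \exists\vec n\in\N^{k+1}\ \Big((\vec v,\vec a)\in\rho\ \wedge\ L_\rho(s,s',\vec n,w,w')\Big),
\end{equation}
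where $a_i$ abbreviates $v_i'+\theta+n_i-n_0$ for $0\le i\le k$.

If $\A$ is a timed automaton, then $G$ is a finite automaton and $L_\rho$ is Presburger by (Parikh). So (\ref{formula}) is already a formula of the additive theory.

For a PTA, it remains to put (\ref{formula}) into the required shape. Write $\vec v$ and $\vec v'$ as sums of integral and fractional parts. Each comparison in $(\vec v,\vec a)\in\rho$ becomes $I+F\bowtie0$, where $I$ is an integer-valued linear term in $\fl{\vec v},\fl{\vec v'},\vec n$, and $F$ is a linear term in $\{\vec v\},\{\vec v'\},\theta$. The latter variables lie in $[0,1)$, so $|F|\le b$ for an integer $b$ read off the coefficients. The comparison is then equivalent to
\[
\big(|I|>b\ \wedge\ I\bowtie0\big)\ \vee\ \bigvee_{j=-b}^{b}\big(I=j\ \wedge\ j+F\bowtie 0\big).
\]
Passing to disjunctive normal form turns (\ref{formula}) into a finite disjunction of formulas
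\[
\Big(\exists\theta\in[0,1)\ P(\{\vec v\},\{\vec v'\},\theta)\Big)\ \wedge\ \Big(\exists\vec n\ \big(Q(\fl{\vec v},\fl{\vec v'},\vec n)\wedge L_\rho(s,s',\vec n,w,w')\big)\Big),
\]
where $P$ and $Q$ are conjunctions of linear comparisons. The first conjunct is a dense linear relation by (QE).

The second conjunct is accepted by the following NPCA. Write each comparison of $Q$ with non-negative coefficients and constants on both sides. Give each side a counter, initialized to its constant term. The NPCA
\begin{enumerate}
\item reads $\fl{\vec v}$ and $\fl{\vec v'}$, rejecting negative entries and adding the contribution of each entry to the counters, and stores $s$ and $s'$ in its finite control;
\item reads $w$ onto its stack;
\item simulates $G$ from $(s,\rho)$, adding at each $i$-tick the coefficient of $n_i$ to each counter, and stops at some state $(s',\rho')$ with $\rho'$ matched;
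\item checks, by popping, that its stack is the input word $w'$;
\item checks each comparison of $Q$ by decrementing its two counters together until one of them is zero.
\end{enumerate}
Every counter reverses at most once. All the constructions are effective. \qed
\end{proof}

The verification result of \cite{D03} follows in the same way. A \emph{mixed linear relation} is a Boolean combination of linear comparisons on the states, clock values and stack symbol counts of two configurations, and of congruences on terms without clock values.

\begin{corollary}
Given a PTA $\A$ and a mixed linear relation $l$, it is decidable whether some pair in $\to^*_\A$ satisfies $l$.
\end{corollary}

\begin{proof}
Conjoin $l$ to (\ref{formula}) before separating integral and fractional parts. The NPCA now also adds the contributions of the states and of the symbols of $w$ and $w'$ to its counters, and it evaluates congruences in its finite control. A disjunct is satisfiable iff its dense part has a solution with all entries in $[0,1)$ and its NPCA accepts some input. The first question is decidable by (QE). The second is the emptiness problem for NPCAs, which is decidable \cite{I78}. \qed
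\end{proof}

\section{Conclusions and Discussions}\label{concl}

Formula (\ref{formula}) expresses binary reachability by the region in which a run of $\B$ starts and the numbers of ticks that it takes. The duration of the run is $n_0-\theta$, so it can be added to the relation at no cost. Lemmas~\ref{graph} and~\ref{key} use no special property of the stack. Hence (\ref{formula}) holds for any discrete storage whose operations are attached to edges and do not involve the clocks. Stacks that hold clocks, as in \cite{CL21}, are outside the scope of this argument.

We close by justifying the input convention of Section~\ref{prel}. The proofs above do not depend on this remark.

\begin{remark}\label{copy}
Suppose that both stack words were written in the same direction. Apply Theorem~\ref{main} to a PTA over $\Gamma=\{a,b\}$ that can only let time pass, and fix the states and clock values. We would obtain an NPCA for $\{w\#w : w\in\Gamma^*\}$. No such NPCA exists.

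Indeed, every NPCA language is generated by a context-free grammar whose rules have weights in some $\Z^d$, where only derivations of total weight zero count (see \cite{BDG23}). Such a grammar can be put in Chomsky normal form \cite{FS02}. For each $w$ of length $n\ge1$, choose a derivation of $w\#w$ and a subtree whose yield has length in $(n/2,n]$. There are polynomially many possibilities for the root symbol, the position, the yield length and the weight of this subtree. Two derivations that agree in these data can exchange their subtrees. A factor of $w\#w$ of length at most $n$ is determined by the rest of the word, so the two yields are equal. Each possibility therefore serves at most $2^{n/2+1}$ of the $2^n$ words $w$, a contradiction for large $n$.
\end{remark}

\end{document}
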